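\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sp}{\Sigma_{T}^{+}}
\newcommand{\ed}{\mathsf{e}}
\newcommand{\htop}{h_{\mathrm{top}}}

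\title[Fast approximation by counting closed paths]{Fast approximation of Lyapunov exponents: A proof by counting closed paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piraino showed that the maximal Lyapunov exponent of a dominated cocycle over a $g$-measure is determined up to an error $O(n^{-kn})$ by the periodic points of period at most $n$, provided the cocycle and $\log g$ have $n$th variation $O(e^{-cn^{2}})$ with $c>\htop$. His exponent is $k=(2c-\htop)/(4\htop)$. We give a short proof, for the same approximations, in which a count of closed paths in a graph takes the place of the spectral theory of transfer operators. The proof works for every $c>0$ and gives every $k<4c/\htop$.
\end{abstract}

\maketitle

\section{Introduction}

Lyapunov exponents are rarely known in closed form, and the limit which defines them converges slowly. For random products of matrices, expansions over periodic orbits were proposed by Mainieri \cite{Mainieri} and Bai \cite{Bai}. Pollicott \cite{Pollicott10} proved super-exponential convergence of such an expansion for IID products of positive matrices; see also \cite{JM}, \cite{WS}. Piraino \cite{Piraino} extended the algorithm to cocycles and potentials which depend on infinitely many coordinates. The purpose of this paper is to give an elementary proof of his theorem.

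We first fix notation. Let $\Sp$ be the one-sided shift of finite type given by an irreducible $0,1$-matrix $T$. Write $\sigma$ for the shift, $\htop$ for its topological entropy, $[u]$ for the cylinder of a word $u$, and $\per_{n}=\{x:\sigma^{n}x=x\}$. For a scalar or matrix valued function $f$ put
\[ \var_{n}f=\sup\{\norm{f(x)-f(y)}: x_{i}=y_{i}\text{ for }0\leq i<n\}. \]
A continuous $g:\Sp\to(0,\infty)$ is a \emph{$g$-function} if the operator $\cL f(y)=\sum_{\sigma x=y}g(x)f(x)$ satisfies $\cL 1=1$. A \emph{$g$-measure} is a probability measure fixed by $\cL^{*}$. It is shift invariant, and when $\log g$ has summable variations there is exactly one, denoted $\mu_{g}$. (See \cite{Walters}; the irreducible case reduces to the mixing one on passing to a power of $\sigma$.) For continuous $\A:\Sp\to GL_{d}(\R)$ write
\[ \A^{(n)}(x)=\A(\sigma^{n-1}x)\cdots\A(x),\qquad g^{(n)}(x)=g(\sigma^{n-1}x)\cdots g(x). \]
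The number to be computed is
\[ \gamma_{1}(\A,\mu_{g})=\lim_{n\to\infty}\frac1n\int\log\|\A^{(n)}(x)\|\,d\mu_{g}. \]

The algorithm starts from a sequence of ``traces'' $t_{1},t_{2},\ldots$ and forms the coefficients $\alpha_{n}$ of the corresponding ``determinant'', the formal power series
\begin{equation}\label{eq:det}
\sum_{n=0}^{\infty}(-1)^{n}\alpha_{n}\zeta^{n}=\exp\Big(-\sum_{n=1}^{\infty}\frac{t_{n}}{n}\zeta^{n}\Big).
\end{equation}
Each $\alpha_{n}$ is a polynomial in $t_{1},\ldots,t_{n}$. The main difficulty is to show that $\alpha_{n}$ is very small, and our technical result does this for traces of infinite matrices. Let $I=\Z_{\geq0}^{d-1}$, and let $\abs{b}$ denote the sum of the entries of $b\in I$. The trace of a matrix indexed by $I$ will simply mean the sum of its diagonal entries.

\begin{theorem}\label{thm:coefficients}
Let $C,c>0$ and $0<\theta<1$. Suppose that the complex matrices $W(x)=(W_{ab}(x))_{a,b\in I}$, $x\in\Sp$, satisfy
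\begin{equation}\label{eq:W}
\abs{W_{ab}(x)}\leq C\theta^{\abs{b}},\qquad \var_{n}W_{ab}\leq C\theta^{\abs{b}}e^{-cn^{2}}\quad(n\geq1),
\end{equation}
and put
\[ t_{n}=\sum_{x\in\per_{n}}\tr\big(W(x)W(\sigma x)\cdots W(\sigma^{n-1}x)\big). \]
Then $\alpha_{n}=O(n^{-kn})$ whenever $0<k<4c/\htop$. The implied constant depends only on $T,d,C,c,\theta$ and $k$.
\end{theorem}

Now suppose that $\A(\Sp)$ is dominated (Definition \ref{def:dominated}), as it is when all the matrices are positive. For $x\in\per_{n}$ let $\lambda_{1},\ldots,\lambda_{d}$ be the eigenvalues of $\A^{(n)}(x)$ in order of decreasing modulus. Domination implies $\abs{\lambda_{2}}<\abs{\lambda_{1}}$, so for $\beta\in\C$ we may define
\begin{equation}\label{eq:tn}
t_{n}(\beta)=\sum_{x\in\per_{n}}g^{(n)}(x)\,\frac{\abs{\lambda_{1}}^{\beta}}{\prod_{j=2}^{d}(1-\lambda_{j}/\lambda_{1})}.
\end{equation}
Let $\alpha_{n}(\beta)$ be the resulting coefficients in \eqref{eq:det} and set
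\begin{equation}\label{eq:approx}
\gamma_{1}^{(n)}(\A,\mu_{g})=\frac{\sum_{i=0}^{n}(-1)^{i}\alpha_{i}'(0)}{\sum_{i=0}^{n}(-1)^{i}\,i\,\alpha_{i}(0)}.
\end{equation}
We will see that the denominator vanishes for at most finitely many $n$; for these, take the quotient to be $0$. Only the values of $g$ and $\A$ at points of period at most $n$ enter \eqref{eq:approx}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ be irreducible, let $g$ be a $g$-function on $\Sp$, and let $\A:\Sp\to GL_{d}(\R)$ have dominated image. Suppose that for some $c>0$
\[ \var_{n}\log g,\ \var_{n}\A=O(e^{-cn^{2}}). \]
Then for every $k$ with $0<k<4c/\htop$
\[ \big|\gamma_{1}^{(n)}(\A,\mu_{g})-\gamma_{1}(\A,\mu_{g})\big|=O(n^{-kn}). \]
\end{theorem}

\begin{remark}
The product in \eqref{eq:tn} equals $p'(\lambda_{1})/\lambda_{1}^{d-1}$, where $p$ is the monic characteristic polynomial, so \eqref{eq:approx} is exactly the approximation used in \cite{Piraino}. The main theorem of that paper \cite[Theorems 1.2 and 6.4]{Piraino} is the case $c>\htop$, $k=(2c-\htop)/(4\htop)$ of Theorem \ref{thm:main}. This value of $k$ is less than one eighth of $4c/\htop$. If $\htop=0$ we read $4c/\htop$ as $\infty$.
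\end{remark}

The proof in \cite{Piraino} builds on the work of Nakagawa \cite{Nakagawa}, who showed for scalar weights of this regularity that the eigenvalues of the transfer operator are $p$-summable for $p>\htop/(2c)$. It constructs a Banach space over Morris's complex multicones \cite{Morris} and estimates approximation numbers on it. It then uses Weyl's inequality, traces on operator ideals, the growth theory of entire functions, and perturbation of the leading eigenvalue. We use none of these steps, and we make no statement about eigenvalues of operators. Instead we write $\alpha_{n}$ as a signed sum over families of closed paths of total length $n$ in a graph built from words. Families which repeat a vertex cancel. The others visit $n$ different vertices, so most of their words have length at least about $\log n/\htop$, and reaching such words is expensive.

Several ingredients are borrowed. The approximation \eqref{eq:approx} and the use of the holomorphic projective action come from \cite{Pollicott10}, \cite{Morris}, \cite{Piraino}. Locally constant approximation of the weight is standard for zeta functions \cite{Pollicott86}, \cite{Haydn}, and attaching a range of dependence to each time step recalls Kalikow's decomposition \cite{Kalikow}. The cancellation is the classical one behind the expansion of a determinant in disjoint cycles; see \cite{Zeilberger}. Lemma \ref{lem:diagonal} is the usual adapted norm construction (compare \cite{Gourmelon}), Lemma \ref{lem:fixed} is the fixed point formula of \cite{Ruelle}, and Lemma \ref{lem:equi} is a weak form of the equidistribution of periodic orbits \cite{PP}. We include short proofs of all three. Beyond textbook facts and the uniqueness of $\mu_{g}$, the proof quotes only the equivalence of two definitions of domination.

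The paper is arranged as follows. Section \ref{sec:prelim} puts the cocycle in convenient coordinates, and Section \ref{sec:matrices} builds from it matrices satisfying \eqref{eq:W}. Section \ref{sec:paths}, which can be read on its own, proves Theorem \ref{thm:coefficients}. Section \ref{sec:trace} identifies the traces with \eqref{eq:tn}, Section \ref{sec:determinant} proves Theorem \ref{thm:main}, and Section \ref{sec:example} gives an example.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}\label{def:dominated}
A set $\mathrm{A}\subseteq GL_{d}(\R)$ is \emph{dominated} if there are $C>0$ and $\tau_{0}\in(0,1)$ such that, for all $n\geq 1$, the two largest singular values $s_{1}\geq s_{2}$ of any product of $n$ elements of $\mathrm{A}$ satisfy $s_{2}/s_{1}\leq C\tau_{0}^{n}$.
\end{definition}

Except in Section \ref{sec:paths}, we assume the hypotheses of Theorem \ref{thm:main}. Let $\Sigma_{T}$ be the two-sided shift. We regard functions on $\Sp$ as functions on $\Sigma_{T}$, and we identify the periodic points, and the invariant measures, of the two shifts.

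\begin{theorem}[Bochi--Gourmelon {\cite[Section 2]{BG}}]\label{thm:BG}
If $\A:\Sigma_{T}\to GL_{d}(\R)$ is continuous and has dominated image, then there is a continuous splitting $\R^{d}=E(x)\oplus F(x)$ with $\dim E(x)=1$, $\A(x)E(x)=E(\sigma x)$ and $\A(x)F(x)=F(\sigma x)$, and there are $C>0$ and $\tau_{1}\in(0,1)$ such that
\[ \|\A^{(n)}(x)|_{F(x)}\|\leq C\tau_{1}^{n}\,\|\A^{(n)}(x)|_{E(x)}\|\qquad(x\in\Sigma_{T},\ n\geq0). \]
\end{theorem}

\begin{lemma}\label{lem:diagonal}
There are continuous maps $P:\Sigma_{T}\to GL_{d}(\R)$ and $\psi:\Sigma_{T}\to\R$ and a number $\tau<1$ such that
\begin{equation}\label{eq:diagonal}
P(\sigma x)^{-1}\A(x)P(x)=\pm e^{\psi(x)}\begin{pmatrix}1&0\\0&R(x)\end{pmatrix},\qquad\norm{R(x)}\leq\tau .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:BG} the formula
\[ \abs{v}_{x}^{2}=\sum_{n=0}^{\infty}\frac{\|\A^{(n)}(x)v\|^{2}}{\|\A^{(n)}(x)|_{E(x)}\|^{2}} \]
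defines a continuous family of Euclidean norms on the spaces $F(x)$. Put $\psi(x)=\log\|\A(x)|_{E(x)}\|$. Since $E(x)$ is a line,
\[ \abs{\A(x)v}_{\sigma x}^{2}=e^{2\psi(x)}\big(\abs{v}_{x}^{2}-\norm{v}^{2}\big)\qquad(v\in F(x)). \]
Let the columns of $P(x)$ be a unit vector in $E(x)$ followed by an orthonormal basis of $(F(x),\abs{\cdot}_{x})$. These can be chosen continuously near each point, and hence globally, because $\Sigma_{T}$ has arbitrarily fine partitions into clopen sets. We obtain \eqref{eq:diagonal} with $\norm{R(x)}<1$ for all $x$, and compactness provides $\tau$.
\end{proof}

Write $S_{n}\psi=\sum_{j<n}\psi\circ\sigma^{j}$. Multiplying \eqref{eq:diagonal} along an orbit gives $\log\|\A^{(n)}\|=S_{n}\psi+O(1)$, so that
\begin{equation}\label{eq:gamma}
\gamma_{1}(\A,\mu_{g})=\int\psi\,d\mu_{g}.
\end{equation}
It also shows that for $x\in\per_{n}$ the eigenvalues of $\A^{(n)}(x)$ satisfy
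\begin{equation}\label{eq:eigen}
\log\abs{\lambda_{1}}=S_{n}\psi(x),\qquad\abs{\lambda_{j}/\lambda_{1}}\leq\tau^{n}\quad(j\geq2).
\end{equation}

The map $P$ need not be as regular as $\A$. We therefore retain only an open property of \eqref{eq:diagonal}, which survives when $P$ is replaced by a locally constant map. Let $\ball$ be the open Euclidean unit ball of $\C^{d-1}$. Let $\cS$ be the set of $B\in GL_{d}(\R)$ such that for every $z\in\overline{\ball}$ we can write
\begin{equation}\label{eq:projective}
B\binom{1}{z}=p_{B}(z)\binom{1}{\phi_{B}(z)}\quad\text{with }p_{B}(z)\neq0\text{ and }\phi_{B}(z)\in\ball .
\end{equation}
The set $\cS$ is open and is closed under multiplication, with
\begin{equation}\label{eq:chain}
\phi_{B'B}=\phi_{B'}\circ\phi_{B},\qquad p_{B'B}=p_{B}\cdot(p_{B'}\circ\phi_{B}).
\end{equation}

\begin{lemma}\label{lem:ball}
There is a map $\B:\Sp\to\cS$ such that $\var_{n}\B=O(e^{-c'n^{2}})$ for every $c'<c$, and $\B^{(n)}(x)$ is conjugate to $\A^{(n)}(x)$ for all $n\geq1$ and $x\in\per_{n}$.
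\end{lemma}

\begin{proof}
The matrices \eqref{eq:diagonal} form a compact subset of $\cS$. Hence they stay in $\cS$ when $P$ is replaced by any $Q$ which is uniformly close enough to $P$. Choose such a $Q$ depending on finitely many coordinates $x_{-N},\ldots,x_{N}$, and put
\[ \B(x)=Q(\sigma^{N+1}x)^{-1}\A(\sigma^{N}x)\,Q(\sigma^{N}x). \]
This depends only on $x_{0},x_{1},\ldots$, and $\var_{n}\B=O(\var_{n-N}\A)$ for $n\geq2N+2$. For $x\in\per_{n}$ the product $\B^{(n)}(x)$ is conjugate to $\A^{(n)}(\sigma^{N}x)$, and hence to $\A^{(n)}(x)$.
\end{proof}

\section{The operators $\cC_{w,\phi}$ and the matrices $W_{\beta}$}\label{sec:matrices}

For $a\in I$ let $Z_{a}(z)=z^{a}/\sup_{\ball}\abs{z^{a}}$ be the normalized monomial, so that $\abs{Z_{a}(z)}\leq\norm{z}^{\abs{a}}$. The Taylor series $\sum_{a}f_{a}Z_{a}$ of a bounded holomorphic function $f$ on $\ball$ satisfies Cauchy's inequality
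\begin{equation}\label{eq:cauchy}
\abs{f_{a}}\leq\sup_{\ball}\abs{f},
\end{equation}
because for each $z\in\ball$ the number $f_{a}Z_{a}(z)$ is a Fourier coefficient of the function $t\mapsto f(e^{it_{1}}z_{1},\ldots,e^{it_{d-1}}z_{d-1})$.

Call $(w,\phi)$ a \emph{contracting pair} if $w:\ball\to\C$ is bounded and holomorphic, and $\phi:\ball\to\ball$ is holomorphic with $\sup\norm{\phi}\leq r$ for some $r<1$. Put $\cC_{w,\phi}f=w\cdot(f\circ\phi)$. The \emph{matrix} $M$ of $\cC_{w,\phi}$ is defined by $\cC_{w,\phi}Z_{b}=\sum_{a}M_{ab}Z_{a}$. By \eqref{eq:cauchy},
\begin{equation}\label{eq:entries}
\abs{M_{ab}}\leq r^{\abs{b}}\sup\abs{w}.
\end{equation}
Taylor series converge uniformly on $r\overline{\ball}$, so $\cC_{w,\phi}$ can be applied to them term by term. Thus the matrix of a product of two such operators is the product of their matrices $M,M'$. By \eqref{eq:entries} the sum $\sum_{a,b}M_{ab}M'_{ba}$ converges absolutely, so $\tr(MM')=\tr(M'M)$.

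Let $B\in\cS$. The affine function $p_{B}$ has no zero in $\overline{\ball}$, so $p_{B}(z)=p_{B}(0)(1+v\cdot z)$ with $v$ real and $\norm{v}<1$. For $\beta\in\C$ define, with the principal branch,
\[ w_{B}(z)=\abs{p_{B}(0)}^{\beta}(1+v\cdot z)^{\beta}, \]
and let $M_{\beta}(B)$ be the matrix of $\cC_{w_{B},\phi_{B}}$. For real $z$ we have $w_{B}(z)=\abs{p_{B}(z)}^{\beta}$. By \eqref{eq:chain} the identity $w_{B'B}=w_{B}\cdot(w_{B'}\circ\phi_{B})$ holds at the real points of $\ball$, and hence on all of $\ball$. Therefore
\begin{equation}\label{eq:product}
M_{\beta}(B)M_{\beta}(B')=M_{\beta}(B'B).
\end{equation}
With $\B$ as in Lemma \ref{lem:ball}, we define
\[ W_{\beta}(x)=g(x)\,M_{\beta}(\B(x)). \]

\begin{proposition}\label{prop:bounds}
Let $0<c'<c$. There are $C>0$ and $\theta\in(0,1)$ such that for all $\abs{\beta}\leq1$ the matrices $W_{\beta}$ satisfy \eqref{eq:W} with $c'$ in place of $c$.
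\end{proposition}

\begin{proof}
Let $B$ range over the compact set $\B(\Sp)\subseteq\cS$, $z$ over $\overline{\ball}$, and $\beta$ over the closed unit disc. The functions $w_{B}(z)$ and $\phi_{B}(z)$ are smooth near this compact set of triples, so on it they are bounded and Lipschitz, and $\norm{\phi_{B}(z)}\leq r$ for some $r<1$. Fix $\theta\in(r,1)$. Since $\abs{Z_{b}}\leq\theta^{\abs{b}}$ on $\theta\overline{\ball}$, Cauchy's estimate shows that $Z_{b}$ has Lipschitz constant at most $\theta^{\abs{b}}/(\theta-r)$ on $r\overline{\ball}$. Hence the function
\[ x\mapsto g(x)\,w_{\B(x)}(z)\,Z_{b}(\phi_{\B(x)}(z)) \]
is bounded by $C\theta^{\abs{b}}$ and has $n$th variation at most $C\theta^{\abs{b}}(\var_{n}g+\var_{n}\B)$, with $C$ independent of $z,\beta,b,n$. By \eqref{eq:cauchy} the same bounds hold for its Taylor coefficients in $z$, which form column $b$ of $W_{\beta}(x)$. Finally $\var_{n}g\leq\var_{n}\log g$, because $g\leq1$.
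\end{proof}

\section{Closed paths and Taylor coefficients}\label{sec:paths}

In this section $W$ is any function satisfying \eqref{eq:W}. Choose a point $y(u)\in[u]$ for each admissible word $u$, and put
\[ V^{1}(x)=W(y(x_{0}x_{1})),\qquad V^{m}(x)=W(y(x_{0}\cdots x_{m}))-W(y(x_{0}\cdots x_{m-1})) \]
for $m\geq2$. Then $V^{m}(x)$ depends only on $x_{0},\ldots,x_{m}$, and with $C_{1}=Ce^{c}$ we have
\begin{equation}\label{eq:V}
W_{ab}=\sum_{m=1}^{\infty}V^{m}_{ab},\qquad\abs{V^{m}_{ab}}\leq C_{1}e^{-cm^{2}}\theta^{\abs{b}}.
\end{equation}

We define a weighted directed graph. Its vertices are the pairs $(u,a)$, where $u=u_{0}u_{1}\cdots$ is a nonempty admissible word of length $\abs{u}$ and $a\in I$. For each $m\geq1$ there is an edge $\ed$ with \emph{label} $m$ from $(u,a)$ to $(u',b)$ precisely when
\[ u_{0}u'\text{ is an admissible word beginning with }u,\quad\text{and}\quad\abs{u'}=\max\{\abs{u}-1,m\}. \]
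The weight $\omega(\ed)$ is the constant value of $V^{m}_{ab}$ on $[u_{0}u']$. One should think of $u$ as the part of $x$ read so far. Along an edge we read further if this is needed to evaluate $V^{m}$, and then drop the first letter.

A \emph{closed path of length $n$} is a sequence of edges $(\ed_{j})_{j\in\Z}$ such that $\ed_{j+n}=\ed_{j}$ and $\ed_{j+1}$ starts where $\ed_{j}$ ends. We write $m_{j}$ for the label of $\ed_{j}$ and $(u^{j},b_{j})$ for its end vertex. Let $x_{j}$ be the first letter of $u^{j-1}$.

\begin{lemma}\label{lem:paths}
Let $n\geq1$.
\begin{enumerate}
\item The map $(\ed_{j})\mapsto\big(x,(m_{j})_{j=1}^{n},(b_{j})_{j=1}^{n}\big)$ is a bijection from the closed paths of length $n$ onto $\per_{n}\times\Z_{\geq1}^{n}\times I^{n}$, and $\omega(\ed_{j})=V^{m_{j}}_{b_{j-1}b_{j}}(\sigma^{j}x)$.
\item For every closed path of length $n$ and every integer $L\geq1$,
\[ \#\{1\leq j\leq n:|u^{j}|>L\}\leq\sum_{j=1}^{n}\frac{m_{j}^{2}}{4L}. \]
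\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\ell_{j}=|u^{j}|$. Deleting the first letter of $u^{j}$ leaves a prefix of $u^{j+1}$, so $u^{j}=x_{j+1}\cdots x_{j+\ell_{j}}$. Since each $x_{j}u^{j}$ is admissible we have $x\in\per_{n}$, and the weights are as stated. The lengths obey $\ell_{j}=\max\{\ell_{j-1}-1,m_{j}\}$. Iterating this recursion backwards shows that for periodic $(m_{j})$ it has exactly one periodic solution, namely
\begin{equation}\label{eq:lengths}
\ell_{j}=\max_{i\geq0}\,(m_{j-i}-i).
\end{equation}
Thus the triple determines the path. Conversely, given any triple, extend it periodically and define $\ell_{j}$ by \eqref{eq:lengths}. The vertices $(x_{j+1}\cdots x_{j+\ell_{j}},b_{j})$ and labels $m_{j}$ then form a closed path with this triple.

(2) By \eqref{eq:lengths}, if $\ell_{j}>L$ then $j=s+i$ for some $s$ and some $0\leq i<m_{s}-L$. Each residue $s$ modulo $n$ therefore accounts for at most $\max\{m_{s}-L,0\}$ residues $j$. This number is at most $m_{s}^{2}/(4L)$, because $(m_{s}-2L)^{2}\geq0$.
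\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coefficients}]
Choose $0<c'<c$ and $H>\htop$ with $k<4c'/H$. For a permutation $\pi$ of $\{1,\ldots,n\}$, let $\Gamma_{\pi}$ be the set of $n$-tuples of edges $(\ed_{1},\ldots,\ed_{n})$ such that $\ed_{\pi(i)}$ starts where $\ed_{i}$ ends, for each $i$. Such a tuple amounts to one closed path for each cycle of $\pi$. As before, $\ed_{i}$ has label $m_{i}$ and end vertex $(u^{i},b_{i})$. If the alphabet has $q$ letters then $\#\per_{\ell}\leq q^{\ell}$, so Lemma \ref{lem:paths}(1), applied to each cycle, gives
\begin{equation}\label{eq:total}
\sum_{\Gamma_{\pi}}\ \prod_{i=1}^{n}C_{1}e^{-(c-c')m_{i}^{2}}\theta^{\abs{b_{i}}/2}\leq K^{n},
\end{equation}
where $K=qC_{1}\sum_{m\geq1}e^{-(c-c')m^{2}}\sum_{b\in I}\theta^{\abs{b}/2}<\infty$. In view of \eqref{eq:V}, all the sums below converge absolutely.

Substitute $W=\sum_{m}V^{m}$ into the definition of $t_{n}$. By Lemma \ref{lem:paths}(1), $t_{n}$ is the sum of $\omega(\ed_{1})\cdots\omega(\ed_{n})$ over the closed paths of length $n$. Expanding the exponential in \eqref{eq:det}, and recalling that $n!/\prod_{\ell}\ell^{r_{\ell}}r_{\ell}!$ permutations have $r_{\ell}$ cycles of length $\ell$ for each $\ell$, we get
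\begin{equation}\label{eq:alpha}
\alpha_{n}=\frac{1}{n!}\sum_{\pi}\sgn(\pi)\prod_{\text{cycles }\kappa\text{ of }\pi}t_{\abs{\kappa}}
=\frac{1}{n!}\sum_{\pi}\sgn(\pi)\sum_{\Gamma_{\pi}}\ \prod_{i=1}^{n}\omega(\ed_{i}).
\end{equation}
In particular $\abs{\alpha_{n}}\leq K^{n}$, so we need only consider large $n$.

Suppose that two entries $\ed_{i},\ed_{j}$ of a tuple, $i\neq j$, have the same end vertex. Then the tuple belongs to $\Gamma_{\pi}$ if and only if it belongs to $\Gamma_{\pi\circ(i\,j)}$. These permutations have opposite signs, so the tuple contributes $0$ to \eqref{eq:alpha}. We may therefore keep only the tuples with $n$ distinct end vertices.

Let $L=\lfloor H^{-1}\log n\rfloor$, and let $N$ be the number of vertices $(u,b)$ with $\abs{u}\leq L$ and $\abs{b}\leq L^{2}$. Then
\[ N\leq(L^{2}+1)^{d-1}e^{\htop L+o(L)}=o(n). \]
In each remaining tuple at least $n-N$ indices $i$ satisfy $|u^{i}|>L$ or $\abs{b_{i}}>L^{2}$. Applying Lemma \ref{lem:paths}(2) to each cycle, we find
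\[ n-N\leq\sum_{i=1}^{n}\Big(\frac{m_{i}^{2}}{4L}+\frac{\abs{b_{i}}}{L^{2}}\Big). \]
Multiply this by $4c'L$. Once $n$ is so large that $\theta^{1/2}\leq e^{-4c'/L}$, it follows that
\[ \prod_{i=1}^{n}e^{-c'm_{i}^{2}}\theta^{\abs{b_{i}}/2}\leq e^{-4c'L(n-N)}. \]
By \eqref{eq:V}, $\prod_{i}\abs{\omega(\ed_{i})}$ is at most this product times the one in \eqref{eq:total}. Hence
\[ \abs{\alpha_{n}}\leq K^{n}e^{-4c'L(n-N)}=n^{-(4c'/H+o(1))n}. \]
This is $O(n^{-kn})$, and it depends on $W$ only through the constants in \eqref{eq:W}.
\end{proof}

\section{The trace formula}\label{sec:trace}

We now check that the traces attached to $W_{\beta}$ are the sums \eqref{eq:tn}.

\begin{lemma}\label{lem:fixed}
Let $(w,\phi)$ be a contracting pair, let $M$ be the matrix of $\cC_{w,\phi}$, and suppose that $\phi(z_{0})=z_{0}$. Then the eigenvalues $\eta_{1},\ldots,\eta_{d-1}$ of $J=D_{z_{0}}\phi$ have modulus less than $1$, and
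\[ \tr M=\frac{w(z_{0})}{\prod_{j}(1-\eta_{j})}. \]
\end{lemma}

\begin{proof}
Suppose first that $z_{0}=0$. The Schwarz lemma gives $\norm{J}\leq\sup\norm{\phi}<1$. Up to terms of degree greater than $\abs{a}$ we have $\cC_{w,\phi}Z_{a}(z)=w(0)Z_{a}(Jz)$. So $\sum_{\abs{a}=\ell}M_{aa}$ is $w(0)$ times the trace of $f\mapsto f\circ J$ on the homogeneous polynomials of degree $\ell$. Putting $J$ in triangular form shows that this trace is $\sum_{\abs{a}=\ell}\eta^{a}$. Summing over $\ell$ gives the formula.

In general, take $s$ with $\sup\norm{\phi}<s<1$. The automorphisms of the ball act transitively \cite[Section 2.2]{Rudin}, so there is a biholomorphic map $\chi:\ball\to s\ball$ with $\chi(0)=z_{0}$. Both $(w,\chi^{-1}\circ\phi)$ and $(1,\chi)$ are contracting pairs, and
\[ \cC_{w,\chi^{-1}\circ\phi}\,\cC_{1,\chi}=\cC_{w,\phi},\qquad
\cC_{1,\chi}\,\cC_{w,\chi^{-1}\circ\phi}=\cC_{w\circ\chi,\ \chi^{-1}\circ\phi\circ\chi}. \]
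The matrices of these two products have the same trace. The map $\chi^{-1}\circ\phi\circ\chi$ fixes $0$ with derivative conjugate to $J$, so the first case applies.
\end{proof}

\begin{proposition}\label{prop:trace}
For all $n\geq1$ and $\beta\in\C$,
\[ t_{n}(\beta)=\sum_{x\in\per_{n}}\tr\big(W_{\beta}(x)W_{\beta}(\sigma x)\cdots W_{\beta}(\sigma^{n-1}x)\big). \]
\end{proposition}

\begin{proof}
Let $x\in\per_{n}$ and $B=\B^{(n)}(x)$, which has the same eigenvalues as $\A^{(n)}(x)$. By \eqref{eq:product} the product inside the trace is $g^{(n)}(x)M_{\beta}(B)$. By Brouwer's theorem $\phi_{B}$ has a real fixed point $z_{0}\in\ball$. Then $\binom{1}{z_{0}}$ is an eigenvector of $B$ with eigenvalue $\lambda=p_{B}(z_{0})$, and $w_{B}(z_{0})=\abs{\lambda}^{\beta}$. Let $J=D_{z_{0}}\phi_{B}$. Differentiating \eqref{eq:projective} at $z_{0}$ shows that, for all $\xi\in\C^{d-1}$, the vector $B\binom{0}{\xi}$ equals $\lambda\binom{0}{J\xi}$ plus a multiple of $\binom{1}{z_{0}}$. So the other eigenvalues of $B$ are $\lambda$ times those of $J$. Lemma \ref{lem:fixed} now gives $\lambda=\lambda_{1}$ and
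\[ \tr M_{\beta}(B)=\frac{\abs{\lambda_{1}}^{\beta}}{\prod_{j=2}^{d}(1-\lambda_{j}/\lambda_{1})}.\qedhere \]
\end{proof}

\section{The determinant and the Lyapunov exponent}\label{sec:determinant}

It remains to identify the limit of \eqref{eq:approx}. For this we use the shift invariant measures
\[ \nu_{n}=\sum_{x\in\per_{n}}g^{(n)}(x)\,\delta_{x}. \]

\begin{lemma}\label{lem:equi}
For every continuous $f:\Sigma_{T}\to\R$,
\[ \lim_{N\to\infty}\frac1N\sum_{n=1}^{N}\int f\,d\nu_{n}=\int f\,d\mu_{g}. \]
\end{lemma}

\begin{proof}
Let $u$ be an admissible word of length $m\geq1$, let $y\in[u]\subseteq\Sp$, and let $n\geq m$. The map $x\mapsto x_{0}\cdots x_{n-1}y$ is a bijection from $\per_{n}\cap[u]$ onto $\sigma^{-n}\{y\}\cap[u]$, and it does not change the first $n+m$ coordinates. Hence, with $\varepsilon_{m}=\sum_{j>m}\var_{j}\log g$,
\[ e^{-\varepsilon_{m}}\cL^{n}1_{[u]}(y)\leq\nu_{n}[u]\leq e^{\varepsilon_{m}}\cL^{n}1_{[u]}(y). \]
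Every limit point of the probability measures $\frac1N\sum_{n=1}^{N}(\cL^{*})^{n}\delta_{y}$ is fixed by $\cL^{*}$, so these measures converge to $\mu_{g}$. Thus all limit points of $\frac1N\sum_{n=1}^{N}\nu_{n}[u]$ lie between $e^{-\varepsilon_{m}}\mu_{g}[u]$ and $e^{\varepsilon_{m}}\mu_{g}[u]$. Splitting a given cylinder into cylinders of length $m$ and letting $m\to\infty$ proves the lemma for its indicator function. Shift invariance and linearity extend it to all locally constant functions on $\Sigma_{T}$, and these are dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $k'$ and $0<c'<c$ with $k<k'<4c'/\htop$. By Propositions \ref{prop:bounds} and \ref{prop:trace} and Theorem \ref{thm:coefficients}, we have $\alpha_{n}(\beta)=O(n^{-k'n})$ uniformly for $\abs{\beta}\leq1$. Each $\alpha_{n}$ is entire in $\beta$, so Cauchy's estimate gives $\alpha_{n}'(0)=O(n^{-k'n})$ as well. In particular
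\[ D(\zeta)=\sum_{n=0}^{\infty}(-1)^{n}\alpha_{n}(0)\zeta^{n}\quad\text{and}\quad G(\zeta)=\sum_{n=0}^{\infty}(-1)^{n}\alpha_{n}'(0)\zeta^{n} \]
are entire. The numerator of \eqref{eq:approx} is $G(1)+O(n^{-kn})$ and its denominator is $D'(1)+O(n^{-kn})$. So it suffices to show that $D'(1)\neq0$ and $G(1)/D'(1)=\gamma_{1}(\A,\mu_{g})$.

Lemma \ref{lem:equi} implies that the mass of $\nu_{n}$ is $O(n)$. By \eqref{eq:tn}, \eqref{eq:eigen} and the invariance of $\nu_{n}$,
\[ t_{n}(0)=\int1\,d\nu_{n}+O(n\tau^{n}),\qquad\frac{t_{n}'(0)}{n}=\int\psi\,d\nu_{n}+O(n\tau^{n}). \]
By Lemma \ref{lem:equi} and \eqref{eq:gamma}, these two sequences have Ces\`aro limits $1$ and $\gamma_{1}(\A,\mu_{g})$. Their generating series therefore converge for $\abs{\zeta}<1$. In this disc, \eqref{eq:det} and its formal derivatives in $\zeta$ and $\beta$ show that $D(\zeta)\neq0$ and
\[ -\frac{\zeta D'(\zeta)}{D(\zeta)}=\sum_{n=1}^{\infty}t_{n}(0)\zeta^{n},\qquad-\frac{G(\zeta)}{D(\zeta)}=\sum_{n=1}^{\infty}\frac{t_{n}'(0)}{n}\zeta^{n}. \]
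Multiply by $1-\zeta$ and let $\zeta$ increase to $1$. Ces\`aro convergence implies Abel convergence to the same limit, so
\[ \frac{(\zeta-1)D'(\zeta)}{D(\zeta)}\to1,\qquad\frac{(\zeta-1)G(\zeta)}{D(\zeta)}\to\gamma_{1}(\A,\mu_{g}). \]
The first limit is the order of vanishing of $D$ at $1$. Hence $D(1)=0$ and $D'(1)\neq0$, and the second limit equals $G(1)/D'(1)$.
\end{proof}

\section{An example}\label{sec:example}

On the full shift on $\{0,1\}$ take $g=1/2$. Let $m(x)\in\{0,1,\ldots,\infty\}$ be the number of zeros with which $x$ begins, and put
\[ \A(x)=\begin{pmatrix}3&1+2^{-m(x)^{2}}\\1&1\end{pmatrix}. \]
The image of $\A$ is a compact set of invertible positive matrices, so it is dominated. Here $\var_{n}\A=2^{-n^{2}}$, and the largest possible $c$ is $\log2=\htop$. The hypothesis $c>\htop$ of \cite{Piraino} thus fails, while Theorem \ref{thm:main} gives an error $O(n^{-kn})$ for every $k<4$.

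\end{document}
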